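\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ax}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\AXIOM}[2]{\begin{description}\item[\underline{\ax{#1}}] #2\end{description}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\fP}{\mathsf{P}}
\newcommand{\vel}{\mathbf{v}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vo}{\mathbf{0}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\wl}{w\ell}
\newcommand{\IOb}{\mathsf{IOb}}
\newcommand{\Ip}{\mathsf{Ip}}
\newcommand{\he}{\hat e}

\title{Does the Mass Formula for Slow and Faster-than-Light\\ Particles Need the Light Axiom?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Madar\'asz, Stannett and Sz\'ekely derived the invariance of $\m\sqrt{|1-v^2|}$, for particles of any finite speed, from a collision theory \ax{DYN} and the light axiom. We find all the mass laws that remain possible when the light axiom is dropped and we assume only that there are enough observers. No relativity principle, isotropy or continuity is assumed. Either mass and simultaneity are both absolute, or the mass shell is a quadric. The laws of the second kind form a ten-parameter family, and every one of them occurs in a model. It follows that if inertia is isotropic for just five observers in general position, then all observers agree on $\m\sqrt{|1-\kappa v^2|}$ for a single constant $\kappa$. When $\kappa>0$, the Lorentz transformations follow as well, up to scale. Four observers are not enough.
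\end{abstract}

\section{Introduction}

Since the work of Ignatowski in 1910 \cite{Ign}, it has been known that much of special relativity survives the removal of the light postulate. The principle of relativity, together with auxiliary assumptions, leaves one constant $\kappa$ undetermined, and $1/\sqrt\kappa$ is an invariant speed when $\kappa$ is positive. Madar\'asz, Stannett and Sz\'ekely have examined this argument in first-order logic \cite{MSS22}, and have shown that the principle of relativity can be weakened to isotropy of space for every observer \cite{MSS21}.

Dynamics is usually developed after the kinematics has been fixed. Sonego and Pin \cite{SP05}, for example, obtain energy and momentum from the principle of relativity and the law of composition of velocities. Andr\'eka et al.\ \cite{AMNS08} derive the mass increase formula from geometrical axioms added to relativistic kinematics. The closest work to ours is \cite{MSS14}, which also covers faster-than-light (FTL) particles, whose consistency with relativistic dynamics is proved in \cite{MS14}. Its main theorem concerns an axiom system \ax{DYN} for collisions: the quantity $\m\sqrt{|1-v^2|}$ is observer-independent if the light axiom is added to \ax{DYN}, and $\m$ is observer-independent if absolute simultaneity is added. Studies that give up the principle of relativity typically start from a preferred frame \cite{BTV12} or a given dispersion relation \cite{RRS11}, and admit a wide range of mass laws.

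Our approach is to let the collision axioms determine the mass law, with no kinematics chosen in advance. We keep \ax{DYN} and add only an existence axiom for observers, \ax{AxObs}. We show that
\begin{itemize}\itemsep=0pt
\item either mass and simultaneity are absolute, or each observer has a quadratic form which both governs the kinetic energy of slow particles and gives an invariant for particles of every finite speed (Theorem~\ref{thm:main});
\item all observers agree on $\m\sqrt{|1-\kappa v^2|}$, for some $\kappa$, if and only if inertia is isotropic for five observers in general position (Theorem~\ref{thm:five});
\item every law allowed by the first result occurs, and `five' cannot be replaced by `four' in the second (Theorem~\ref{thm:models}).
\end{itemize}

The two formulas of \cite{MSS14} are the cases $\kappa=1$ and $\kappa=0$. The invariant speed and the absolute simultaneity that are hypotheses there are conclusions here. In comparison with \cite{MSS21}, we use mass as an additional primitive, but we need isotropy only for inertia and only for five observers. We do not assume that rotated copies of observers exist, or that the world-view transformations form a group.

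\section{Informal account of the axioms and the main results}

Besides basic assumptions, which make world-lines straight and coordinate changes affine, \ax{DYN} contains the following axioms.
\begin{itemize}\itemsep=0pt
\item \ax{AxColl_3}\\ Observers agree on whether mass and momentum are conserved when three particles meet.
\item \ax{Ax\forall inecoll^-}\\ Copies of two particles can be fused, unless their masses cancel.
\item \ax{AxSpd^-}\\ A particle whose motion is intermediate between those of two observers, and which has the same speed for both, has the same mass for both.
\item \ax{AxMass}\\ Particles with equal four-momenta for one observer have equal masses for every observer.
\item \ax{AxThEx^-}\\ Every velocity between rest and that of an observer belongs to a massive particle.
\end{itemize}
Our only addition is
\begin{itemize}
\item \ax{AxObs}\\ Every such velocity also belongs to an observer, and at least one observer sees others moving with all sufficiently small velocities.
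\end{itemize}

Write $\m_0$ for the rest mass of a particle, $T=\m-\m_0$ for its kinetic energy, and $\vp$ for its momentum. In special relativity,
\[
 2\m_0T+H(T,\vp)=0\qquad\text{and}\qquad \m\sqrt{|H(1,\vel)|}\ \text{ is invariant},
\]
where $H(T,\vp)=T^2-|\vp|^2$. Our main theorem says that, unless mass is absolute, the axioms force both statements to hold for some quadratic form $H$, up to a normalising constant. The form may depend on the observer. For a given observer its ten coefficients are arbitrary, provided that the purely spatial ones do not all vanish. Thus an unknown function of velocity, not even assumed continuous, is reduced to ten numbers.

\section{Formalization}

We use the framework of \cite{MSS14}, which we recall in this section and the next.

\subsection{Quantities and bodies}

There is a structure $\langle Q,+,\cdot,<\rangle$ of \textbf{quantities}, and a set of \textbf{bodies} that includes the (inertial) \textbf{observers} $\IOb$ and the (inertial) \textbf{particles} $\Ip$. An observer $k$ assigns to each body $b$ a \textbf{world-line} $\wl_k(b)\subseteq Q^4$ and a \textbf{relativistic mass} $\m_k(b)\in Q$. For any two observers there is a \textbf{world-view transformation} $\w_{kh}\colon Q^4\to Q^4$. The first coordinate of $Q^4$ is time.

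\subsection{Basic axioms}

\AXIOM{AxEField}{$Q$ is an ordered field in which positive elements have square roots.}
\AXIOM{AxL}{For $k\in\IOb$ and $b\in\Ip\cup\IOb$, the set $\wl_k(b)$ is collinear and has at least two points.}
\AXIOM{AxW}{Each $\w_{kh}$ is an affine bijection which maps $\wl_k(b)$ onto $\wl_h(b)$ for every body $b$.}
\AXIOM{AxSelf^-}{The set $\wl_k(k)$ lies on the time axis.}

If $\wl_k(b)$ is parallel to $(1,\vu)$, then $b$ has \textbf{velocity} $\vel_k(b):=\vu$ and \textbf{speed} $v_k(b):=|\vu|$, and we write $v_k(b)<\infty$. Otherwise its speed is infinite. Topological terms refer to the order topology of $Q$, unless the Zariski topology is named.

\section{Axioms for dynamics}

\subsection{Collisions}

A particle of finite speed has \textbf{momentum} $\vp_k(b):=\m_k(b)\vel_k(b)$ and \textbf{four-momentum} $\fP_k(b):=(\m_k(b),\vp_k(b))$. It is \textbf{incoming} at $x$ if $x$ is the latest point of its world-line, and \textbf{outgoing} at $x$ if $x$ is the earliest. A list of particles is a \textbf{collision} for $k$ if each is incoming or outgoing at one common point, and the incoming and outgoing four-momenta have equal sums. Particles $a,b$ \textbf{collide inelastically} if there is a collision $a,b,c$ in which, at that point, $a,b$ are incoming and $c$ is outgoing.

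\AXIOM{AxColl_3}{A three-particle collision for one observer is a collision for every observer who assigns finite speeds to the three particles.}
\AXIOM{Ax\forall inecoll^-}{If particles $a,b$ have finite speeds for $k$ and $\m_k(a)+\m_k(b)\ne0$, then some particles with four-momenta $\fP_k(a)$ and $\fP_k(b)$ collide inelastically for $k$.}

\subsection{Relativistic mass}

Write $\vu\preceq\vel$ if $\vu=y\vel$ for some $0\le y\le1$. In the next three axioms, $k,h$ are observers and $a,b$ are particles.

\AXIOM{AxSpd^-}{$\vel_k(b)\preceq\vel_k(h)$ and $v_k(b)=v_h(b)$ together imply $\m_k(b)=\m_h(b)$.}
\AXIOM{AxMass}{$\fP_k(a)=\fP_k(b)$ implies $\m_h(a)=\m_h(b)$.}
\AXIOM{AxThEx^-}{Each $\vu\preceq\vel_k(h)$ equals $\vel_k(b)$ for some particle $b$ with $\m_k(b)\neq0$.}

These nine axioms make up \ax{DYN}. If $v_h(b)=0$ for some observer $h$, then $b$ has \textbf{rest mass} $\m_0(b):=\m_h(b)$. By \ax{AxSpd^-}, the choice of $h$ does not matter.

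\subsection{Observers and isotropy of inertia}

\AXIOM{AxObs}{(i) For all $k,h\in\IOb$, each $\vu\preceq\vel_k(h)$ equals $\vel_k(j)$ for some $j\in\IOb$.\\
(ii) There are $o\in\IOb$ and $r>0$ such that each $\vu$ with $|\vu|<r$ equals $\vel_o(j)$ for some $j\in\IOb$.}

This first-order axiom holds in the standard relativistic and Newtonian models. It says nothing about the coordinates that the observers $j$ use.

We say that \textbf{inertia is isotropic} for $k$ if, among particles of finite speed and non-zero rest mass, the ratio $\m_k(b)/\m_0(b)$ depends only on $v_k(b)$. This is a ratio form, for a single observer, of the axiom \ax{AxSpeed} of \cite{AMNS08}. Four or more observers are in \textbf{general position} if the directions of the world-lines of any four of them are linearly independent.

\section{The main theorems and their proofs}

\begin{theorem}\label{thm:main}
Assume \ax{DYN} and \ax{AxObs}. Then exactly one of the following holds, where $k,h$ range over observers and $b$ over particles whose speed is finite for the observers concerned.
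\begin{itemize}
\item[$(a)$] All observers agree on simultaneity, and $\m_k(b)=\m_h(b)$.
\item[$(b)$] There are quantities $n_k\neq0$ and quadratic forms $H_k$ on $Q^4$, with $H_k(0,\cdot)$ not identically zero, such that
\begin{equation}\label{eq:inv}
 \m_k(b)\sqrt{|H_k(1,\vel_k(b))|}=\m_h(b)\sqrt{|H_h(1,\vel_h(b))|}
\end{equation}
and, whenever $b$ has a rest mass,
\begin{equation}\label{eq:shell}
 2n_k\m_0(b)\,T+H_k(T,\vp_k(b))=0,\qquad\text{where } T=\m_k(b)-\m_0(b).
\end{equation}
Moreover, if $L$ is the linear part of $\w_{kh}$, then $H_h\circ L$ is a positive multiple of $H_k$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:five}
Assume \ax{DYN} and \ax{AxObs}. Then the following are equivalent.
\begin{itemize}
\item[$(i)$] Inertia is isotropic for five observers in general position.
\item[$(ii)$] There is $\kappa\in Q$ such that, for all observers $k,h$ and all particles $b$ of finite speed for both,
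\begin{equation}\label{eq:kappa}
 \m_k(b)\sqrt{|1-\kappa v_k(b)^2|}=\m_h(b)\sqrt{|1-\kappa v_h(b)^2|}.
\end{equation}
\end{itemize}
When they hold, the linear part of each $\w_{kh}$ preserves $x_1^2-\kappa(x_2^2+x_3^2+x_4^2)$ up to a positive factor.
\end{theorem}

\begin{theorem}\label{thm:models}
There are models of \ax{DYN} and \ax{AxObs} of each of the following kinds.
\begin{itemize}\itemsep=0pt
\item[$(a)$] Equation \eqref{eq:shell} holds for some observer $k$ with $n_k=1$ and $H_k=H$. Here $Q$ is any prescribed Euclidean field, and $H$ is any prescribed quadratic form with $H(0,\cdot)\not\equiv0$.
\item[$(b)$] Inertia is isotropic for four observers in general position, but no $\kappa$ satisfies \eqref{eq:kappa}.
\item[$(c)$] All relative speeds of observers are below $1$, and motion increases the mass of particles of positive rest mass. Nevertheless, some particle $b$ of positive mass has $1<v_h(b)<v_k(b)$ and $|\vp_h(b)|<|\vp_k(b)|$ for two observers $k,h$.
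\end{itemize}
\end{theorem}

To see what this means for FTL particles, assume the conditions of Theorem~\ref{thm:five}, and suppose that $\m_k(a)>\m_0(a)>0$ for just one observer $k$ and particle $a$. Then $\kappa>0$. The world-view transformations are therefore Poincar\'e transformations with invariant speed $c=1/\sqrt\kappa$, up to scale. A particle of positive mass that moves faster than $c$ has
\[
 \m=\frac{C}{\sqrt{\kappa v^2-1}},\qquad |\vp|=\frac{C}{\sqrt{\kappa-v^{-2}}},
\]
where $C>0$ is observer-independent. Both quantities decrease with $v$, as in \cite{MSS14}. Theorem~\ref{thm:models}(c) shows that the conclusion about momentum can fail without isotropy.

\subsection*{Outline of the proof}

\begin{enumerate}\itemsep=0pt
\item Collisions determine how mass transforms between two observers (Lemma~\ref{lem:mass}). Axiom \ax{AxSpd^-} then becomes a reciprocity law: two observers find the same ratio of kinetic energy to momentum for particles carried by each other (Lemma~\ref{lem:rec}).
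\item We solve this functional equation on a large set of observers (Lemmas~\ref{lem:clique} and~\ref{lem:rigid}). The algebraic geometry needed for this step is confined to Appendix~\ref{app:rigid}.
\item We extend the solution to all observers (Lemmas~\ref{lem:newton} and~\ref{lem:extend}), and deduce Theorems~\ref{thm:main} and~\ref{thm:five}.
\end{enumerate}
Theorem~\ref{thm:models} is proved in Appendix~\ref{app:models}. The first lemma adapts the argument of \cite{MSS14}, which fuses a given particle with one on whose speed two observers agree.

\begin{lemma}\label{lem:mass}
Assume \ax{DYN}, and let $k,h$ be observers with $v_k(h)<\infty$. Put $\vu=\vel_k(h)$, let $L$ be the linear part of $\w_{kh}$, and let $\theta(\vel)$ be the time component of $L(1,\vel)$.
\begin{itemize}\itemsep=0pt
\item[$(a)$] There are $0<y<1$ and a particle $a$ with $\vel_k(a)=y\vu$, $v_h(a)=v_k(a)$, $\m_h(a)=\m_k(a)\ne0$ and $\theta(y\vu)\theta(\vu)>0$.
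\item[$(b)$] There is $\lambda>0$ such that $\m_h(b)=\lambda\,|\theta(\vel_k(b))|\,\m_k(b)$ for every particle $b$ of finite speed for $k$ and $h$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The vector $L(1,\vu)$ is non-zero and lies on the time axis. Let $\varepsilon$ be the sign of $\theta(\vu)$. If $\vu=\vo$, take $y=1/2$. Otherwise the space component of $L(1,\vo)$ has some length $c>0$, and that of $L(1,y\vu)$ has length $(1-y)c$ for $0\le y\le1$. The polynomial $y|\vu|\,\varepsilon\theta(y\vu)-(1-y)c$ has degree at most two, is negative at $0$ and is positive at $1$. By \ax{AxEField} it has a root $y$ between them. At this root $\varepsilon\theta(y\vu)>0$, and the speeds $y|\vu|$ and $(1-y)c/|\theta(y\vu)|$ agree. In both cases \ax{AxThEx^-} and \ax{AxSpd^-} now supply $a$.

(b) Call a particle regular if its speed is finite for both observers. For regular $b$ put
\[
 U_b=(1,\vel_k(b)),\qquad \mu(b)=\m_h(b)/|\theta(\vel_k(b))|.
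\]
Let $b,b'$ be regular with non-zero masses for $k$, and suppose that $P=\fP_k(b)+\fP_k(b')$ and $LP$ have non-zero time components. We claim that there is a regular particle $f$ with
\begin{equation}\label{eq:fusion}
 \fP_k(f)=P,\qquad \mu(b)U_b+\mu(b')U_{b'}=\mu(f)U_f.
\end{equation}
Indeed, by \ax{Ax\forall inecoll^-}, copies of $b,b'$ fuse into a particle $f$ of four-momentum $P$, and $f$ is regular. The copies have the same velocities as $b,b'$ and, by \ax{AxMass}, the same values of $\mu$. By \ax{AxColl_3} the three particles form a collision for $h$, necessarily at the only common point of their world-lines. In passing from $k$ to $h$, a particle changes between incoming and outgoing exactly when its $\theta$ is negative, and its four-momentum for $h$ is $\operatorname{sgn}(\theta)\,\mu\,LU$. So the conservation law for $h$ is the image under $L$ of the second equation in \eqref{eq:fusion}.

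Put $\lambda=1/|\theta(y\vu)|$. By \ax{AxSpd^-}, we have $\mu=\lambda\m_k$ for all particles with the velocity of $a$. By repeated fusion, these include particles $a_n$ with $\fP_k(a_n)=n\fP_k(a)$, for $n=1,2,3$. Let $b$ be regular with a different velocity. If $\m_k(b)\neq0$, then \eqref{eq:fusion} applies with $b'=a_n$ for at least one $n$, and gives
\[
 \big(\mu(b)-\lambda\m_k(b)\big)U_b=\big(\mu(f)-\lambda\m_k(f)\big)U_f .
\]
Since $U_b$ and $U_f$ are independent, $\mu(b)=\lambda\m_k(b)$.

Finally, suppose that $\m_k(b)=0\neq\m_h(b)$. The proof of \eqref{eq:fusion} also works with $k,h$ interchanged and $L^{-1}$ in place of $L$. Use it to fuse $b$ with a suitable $a_n$ in the world-view of $h$. The term belonging to $b$ in the second equation vanishes and that of $a_n$ does not, so the product has the velocity of $a$. This contradicts the first equation.
\end{proof}

Lemma~\ref{lem:mass} does not use \ax{AxObs}, and it contains the theorem of \cite{MSS14}. Under the light axiom, $v_k(h)<1$ and $L$ is a Lorentz transformation multiplied by some $q>0$ \cite[\S5]{MSS14}. So $\m\sqrt{|1-v^2|}$ changes by the factor $\lambda q$, and the particle $a$ shows that this factor is $1$. Under absolute simultaneity $\theta$ is a non-zero constant, and $\lambda|\theta|=1$.

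\subsection*{Frames}

For the rest of this section assume \ax{DYN} and \ax{AxObs}, and fix $o$ and $r$ as in \ax{AxObs}. Let $V=Q^4$ be the coordinate space of $o$, and let $L_k$ be the linear part of $\w_{ok}$. Choose a direction vector $d_b\in V$ for the world-line of each particle $b$. Every vector of the open cone
\[
 \Omega=\{x\in V: |(x_2,x_3,x_4)|<rx_1\}
\]
is a direction of an observer, and also of a particle with $\m_o\ne0$. If $L$ is the linear part of $\w_{kh}$, every vector of $\Omega$ is therefore an eigenvector of $L_h^{-1}LL_k$. Hence $L$ is a scalar multiple of $L_hL_k^{-1}$.

Put $\nu_k(b)=\m_k(b)/|(L_kd_b)_1|$ when $v_k(b)<\infty$. If $v_k(h)<\infty$, Lemma~\ref{lem:mass} says that $\nu_h$ is a positive constant multiple of $\nu_k$ on their common domain. Given any $k$, some observer with direction in $\Omega$ has finite speed for both $k$ and $o$. So there is $\lambda_k>0$ such that $\nu_k(b)=\lambda_k\nu_o(b)$ whenever $d_b$ avoids three fixed hyperplanes.

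A \textbf{frame} is an observer $k$ together with one of the two maps $M_k=\pm\lambda_kL_k$. We denote it by $k$ again, and the opposite frame by $-k$. Define
\[
 e_k=M_k^{-1}(1,\vo),\qquad t_k(x)=(M_kx)_1,\qquad q_k(x)=(M_kx)_2^2+(M_kx)_3^2+(M_kx)_4^2 .
\]
Thus $t_k(e_k)=1$, and $q_k$ is positive semidefinite with radical $Qe_k$. If $t_k(e_h)\neq0$, then
\begin{equation}\label{eq:nu}
 \frac{\m_k(b)}{|t_k(d_b)|}=\frac{\m_h(b)}{|t_h(d_b)|}
\end{equation}
whenever both sides are defined. This is because the two sides are proportional as functions of $b$, and both equal $\nu_o(b)\ne0$ for a suitable particle with direction in $\Omega$.

We shall also use the space $W=V\times Q$, with points $(x,s)$, and write
\[
 \he_k=(e_k,1),\qquad \ell_k(x,s)=t_k(x)-s .
\]
A frame $j$ lies \textbf{between} $k$ and $h$ if $e_j$ is a combination of $e_k$ and $e_h$ with positive coefficients. If $t_k(e_h)>0$, then by \ax{AxObs}(i) the ray through any such combination contains some $e_j$.

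\begin{lemma}\label{lem:rec}
Let $k,h$ be frames with $t_k(e_h)>0$. Then $t_h(e_k)\geq0$ and
\begin{equation}\label{eq:rec}
 \big(t_k(e_h)-1\big)\sqrt{q_h(e_k)}=\big(t_h(e_k)-1\big)\sqrt{q_k(e_h)} .
\end{equation}
If $e_k$ and $e_h$ are parallel, they are equal.
\end{lemma}

\begin{proof}
Take $a$ from Lemma~\ref{lem:mass}(a). It has a direction $d=\alpha e_k+\beta e_h$ with $\alpha,\beta>0$, and the sign condition in that lemma says that $t_h(d)>0$. Equality of the masses and \eqref{eq:nu} give $t_k(d)=t_h(d)$. In the parallel case this forces $e_k=e_h$, and all the claims follow. Otherwise we also use equality of the speeds, which gives $q_k(d)=q_h(d)$. The two equations read
\[
 \beta\big(t_k(e_h)-1\big)=\alpha\big(t_h(e_k)-1\big),\qquad \beta\sqrt{q_k(e_h)}=\alpha\sqrt{q_h(e_k)},
\]
and \eqref{eq:rec} follows. If $t_h(e_k)<0$, we can apply \eqref{eq:rec} to the frames $h,-k$ as well. This gives \eqref{eq:rec} with $+1$ in place of $-1$ on both sides. The two versions imply $q_h(e_k)=q_k(e_h)$ and then $t_h(e_k)=t_k(e_h)>0$, a contradiction.
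\end{proof}

Call a set $S$ of frames \textbf{dense} if no non-zero homogeneous polynomial on $V$ vanishes at all $e_k$ with $k\in S$. This is so, for instance, if the rays through these vectors fill a non-empty open set. When a dense set is split into finitely many parts, one of the parts is dense.

\begin{lemma}\label{lem:clique}
There is a dense set $S$ of frames with $t_k(e_h)>0$ for all $k,h\in S$.
\end{lemma}

\begin{proof}
We choose frames $k_1,\dots,k_4$ with independent vectors $e_{k_i}\in\Omega$ and all $t_{k_i}(e_{k_j})\geq0$. The first is arbitrary. Given the first $n<4$, their forms $t_{k_i}$ are all positive at $e_{k_1}+\dots+e_{k_n}$. They are therefore positive at a nearby point of $\Omega$ outside the span of these vectors. Take $e_{k_{n+1}}$ on the ray through that point. Lemma~\ref{lem:rec} gives the remaining inequalities.

Let $C$ be the open cone of positive combinations of the four vectors, and let $S=\{k:e_k\in C\}$. For $k\in S$ all $t_{k_i}(e_k)$ are positive, so all $t_k(e_{k_i})$ are non-negative. They are not all zero, and so $t_k$ is positive on $C$.
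\end{proof}

We use the same letter for a quadratic form and its symmetric bilinear form. A \textbf{biquadratic form} $R(x,y)$ on $V$ is a polynomial that is homogeneous of degree two in each of $x$ and $y$. Given a quadratic form $\Phi$ on $W$ and a symmetric biquadratic form $R$, call a frame $k$ \textbf{adapted} if, for some non-zero $n_k\in Q$,
\begin{equation}\label{eq:adapted}
 \Phi(\he_k,\cdot)=n_k\ell_k,\qquad R(e_k,\cdot)=n_k^2\,q_k .
\end{equation}
The first equation says that $e_k$ lies on the quadric $\{x:\Phi((x,1))=0\}$, and that $t_k=1$ is the tangent hyperplane there. The next lemma is the central step, and is proved in Appendix~\ref{app:rigid}.

\begin{lemma}\label{lem:rigid}
At least one of the following holds.
\begin{itemize}\itemsep=0pt
\item[$(a)$] There is a linear form $t$ such that the frames with $t_k=t$ form a dense set.
\item[$(b)$] There are $\Phi$ of rank at least $3$ and $R$ such that the adapted frames form a dense set.
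\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:newton}
In case $(a)$ of Lemma~\ref{lem:rigid}, every observer has a frame $j$ with $t_j=t$.
\end{lemma}

\begin{proof}
Let $Z=\{j:t_j=t\}$. If $t(e_j)=1$, then Lemma~\ref{lem:rec} gives $t_j(e_k)=1$ for all $k\in Z$. These $e_k$ span $V$, so $j\in Z$.

\smallskip\noindent\emph{Claim.} Let $t_k(e_h)>0$ and $e_k\ne e_h$, and let $\Sigma$ consist of $k$, $h$ and the frames between them. If $\Sigma$ contains $i,i'\in Z$ with $e_i\neq e_{i'}$, then $\Sigma\subseteq Z$.

\smallskip
If $j$ lies between $k$ and $h$, then $t_k(e_j)$ and $t_h(e_j)$ are positive. So $t_j$ is non-negative at $e_k,e_h$, and positive at their positive combinations. Hence \eqref{eq:rec} holds for any two members of $\Sigma$. On the plane $\Pi$ spanned by $e_k,e_h$ we have $\sqrt{q_j}=c_j|\det(e_j,\cdot)|$ for $j\in\Sigma$, with constants $c_j>0$. Let $\varphi_j$ be the restriction of $\ell_j/c_j$ to $\Pi\times Q$. Then \eqref{eq:rec} becomes
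\[
 \varphi_j(\he_{j'})=\varphi_{j'}(\he_j)\qquad(j,j'\in\Sigma).
\]
Write $\ell=\ell_i=\ell_{i'}$, and suppose that $\delta=\ell(\he_j)\neq0$ for some $j\in\Sigma$. The form $t-t_j$ has the value $\delta$ at $e_j$ and $-c_j\delta/c_i$ at $e_i$. So it vanishes at $e_{j'}$ for some $j'\in\Sigma$. Put $\eta=\ell(\he_{j'})=\ell_j(\he_{j'})$. By the symmetry just displayed, $\delta\varphi_{j'}-\eta\varphi_j$ vanishes at $\he_i$ and $\he_{i'}$, and equals $\delta\eta/c_j$ at $\he_j$. These three vectors form a basis of $\Pi\times Q$, so on that space
\[
 \delta\varphi_{j'}-\eta\varphi_j=(\eta/c_j)\,\ell .
\]
Evaluation at $\he_{j'}$ gives $-\eta^2=\eta^2$. Thus $\eta=0$ and $\varphi_{j'}=0$, which is absurd. Hence $t(e_j)=1$ throughout $\Sigma$, and the claim follows.

By the claim, the rays through the $e_i$ with $i\in Z$ form a convex cone. It spans $V$, so it has interior points. Given an observer, choose a frame $j$ of it and $i\in Z$ so that $e_i$ is an interior point, is not parallel to $e_j$, and satisfies $t_j(e_i)>0$. Some member of $Z$ lies between $j$ and $i$, so the claim gives $j\in Z$.
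\end{proof}

In case (b) we write
\[
 \Phi((x,s))=G(x)+2\Lambda(x)s+As^2 .
\]
A quadratic form of rank at least $3$, such as $\Phi$ or $q_k$, is irreducible even over the algebraic closure of $Q$. We shall use the following consequence.
\begin{itemize}
\item[$(\dagger)$] A homogeneous polynomial on $W$ that vanishes at $\he_k$ for a dense set of adapted frames $k$ is divisible by $\Phi$.
\end{itemize}
Otherwise its common zeros with $\Phi$ would form a projective set of dimension at most two, and the corresponding directions $e_k$ could not be Zariski dense in projective $3$-space.

\begin{lemma}\label{lem:extend}
In case $(b)$ of Lemma~\ref{lem:rigid}, every observer has an adapted frame. Moreover, if $k$ is adapted and $t_k(e_h)>0$, then $h$ is adapted.
\end{lemma}

\begin{proof}
We begin with a criterion.

\smallskip\noindent\emph{Claim.} If $t_j(e_i)>0$ for a dense set of adapted frames $i$, then $j$ is adapted.

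\smallskip
Put $R_j=R(e_j,\cdot)$ and $\psi=\Phi(\he_j,\cdot)$. We have $R_j\neq0$, because $R_j(e_i)=n_i^2q_i(e_j)$. Square \eqref{eq:rec} for the pair $j,i$, multiply by $n_i^2$ and apply $(\dagger)$. This gives
\begin{equation}\label{eq:cong}
 \ell_j^2R_j\equiv\psi^2q_j \pmod \Phi .
\end{equation}
We first show that $q_j$ divides $R_j$.

Suppose that $A=0$. Then $\Lambda\neq0$, since otherwise $G$ would vanish at all the $e_i$ and $\Phi$ would be zero. Substitute $s=-G/2\Lambda$ in \eqref{eq:cong} and clear denominators. We find that $(2\Lambda t_j+G)^2R_j$ is $q_j$ times the square of a polynomial. Here $2\Lambda t_j+G\neq0$, since otherwise $\Phi=-2\Lambda\ell_j$. So the irreducible polynomial $q_j$ occurs to an odd power in $R_j$.

Suppose that $A\neq0$, and put $s'=s+\Lambda/A$. Then $\Phi=A(s'^2-g)$ and $\ell_j=\tau-s'$, where $g\neq0$ is a quadratic form and $\tau$ is a linear form on $V$. Also $\psi=A(cs'-\gamma)$, where $c=\tau(e_j)$ and $\gamma=g(e_j,\cdot)$. Replacing $s'^2$ by $g$ in \eqref{eq:cong} and comparing coefficients gives
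\[
 \tau R_j=A^2c\,\gamma\,q_j,\qquad (\tau^2+g)R_j=A^2(c^2g+\gamma^2)\,q_j .
\]
If $q_j$ did not divide $R_j$, the first equation would force $\tau=0$, and so $c=0$. The second would then make $g$ a multiple of $q_j$. This gives $\gamma=0$ and hence $gR_j=0$, which is false.

Thus $R_j=\rho q_j$ for a constant $\rho\ne0$. Since $q_j$ does not vanish at all the $e_i$, it is not divisible by $\Phi$. By \eqref{eq:cong}, $\Phi$ therefore divides $\rho\ell_j^2-\psi^2$. This form has rank at most two, so it is zero. Hence $\psi=n_j\ell_j$ with $n_j^2=\rho$, which proves the claim.

Given any frame $j$, split the adapted frames $i$ according to the sign of $t_j(e_i)$. The part where it is zero is not dense, so the claim applies to $j$ or to $-j$. This is the first assertion.

Now let $k$ be adapted and $t_k(e_h)>0$, and choose $j$ between $k$ and $h$. The frames $j'$ with $t_j(e_{j'})>0$ form a dense set. For each of them and all small $\varepsilon>0$, the ray through $e_j+\varepsilon e_{j'}$ contains some $e_i$ with $t_k(e_i)>0$ and $t_h(e_i)>0$. These frames $i$ also form a dense set, because a homogeneous polynomial that vanishes at $e_j+\varepsilon e_{j'}$ for infinitely many $\varepsilon$ vanishes at $e_{j'}$.

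If the adapted ones among them form a dense set, the claim shows that $h$ is adapted. If not, those with $-i$ adapted form a dense set, and so $-k$ and $-h$ are adapted. Then $\Phi((\pm e_k,1))=0$, whence $\Lambda(e_k)=0$, and \eqref{eq:adapted} reads
\[
 \pm G(e_k,x)+\Lambda(x)+As=n_{\pm k}\big({\pm t_k(x)}-s\big).
\]
It follows that $n_{\pm k}=-A$, and adding the two equations gives $\Lambda=0$. But when $\Lambda=0$, the opposite of an adapted frame is adapted. So $h$ is adapted in this case too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that the linear part of $\w_{kh}$ is a multiple of $M_hM_k^{-1}$. In case (a) of Lemma~\ref{lem:rigid}, alternative (a) follows from Lemma~\ref{lem:newton} and \eqref{eq:nu}.

In case (b), give each observer an adapted frame. We first check that \eqref{eq:nu} holds even when $t_k(e_h)=0$. Let $b$ have finite speed for $k$ and $h$. The linear form $\Phi(\cdot,(d_b,0))$ takes the value $n_jt_j(d_b)$ at $\he_j$ for adapted $j$. In particular, it is non-zero at $\he_k$. Its product with $t_kt_h$ is not divisible by $\Phi$. By $(\dagger)$ there is therefore a frame $j$ with $t_j(d_b)$, $t_k(e_j)$ and $t_h(e_j)$ all non-zero. Now apply \eqref{eq:nu} to $k,j$ and to $h,j$.

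Write $\nu(b)$ for the common value in \eqref{eq:nu}, and put $H_k=G\circ M_k^{-1}$. Since $(1,\vel_k(b))=M_kd_b/t_k(d_b)$, both sides of \eqref{eq:inv} equal $\nu(b)\sqrt{|G(d_b)|}$. The assertion about $H_h\circ L$ is immediate.

Expanding $\Phi$ at $(x,s)=s\he_k+(x-se_k,0)$ gives
\begin{equation}\label{eq:expand}
 \Phi((x,s))=2n_ks\big(t_k(x)-s\big)+H_k\big(M_kx-(s,\vo)\big).
\end{equation}
If $H_k(0,\cdot)$ were zero, $\ell_k$ would divide $\Phi$, which is impossible. Suppose that $b$ has finite speed for $k$ and is at rest for some observer. Take the frame $h$ of that observer with $t_k(e_h)>0$. It is adapted by Lemma~\ref{lem:extend}, so $\Phi(\he_h)=0$. By \eqref{eq:nu}, $\fP_k(b)=\m_0(b)M_ke_h$. Evaluating \eqref{eq:expand} at $\m_0(b)\he_h$ now gives \eqref{eq:shell}.

Finally, if both alternatives held, \eqref{eq:shell} would give $H_o(0,\vu)=0$ for all $|\vu|<r$, contrary to $H_o(0,\cdot)\not\equiv0$.
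\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
If (ii) holds, then $\m_k(b)\sqrt{|1-\kappa v_k(b)^2|}=\m_0(b)$. This determines $\kappa$ and makes inertia isotropic for every observer, so (i) follows from \ax{AxObs}(ii). Now assume (i). In alternative (a) of Theorem~\ref{thm:main} we can take $\kappa=0$, so suppose that (b) holds, and keep the notation of its proof.

Let $k$ be one of the five observers. For $k$, the directions in $\Omega$ of finite speed give a non-empty open set $O$ of velocities. Each $\vu\in O$ belongs to a particle of non-zero rest mass, and by \eqref{eq:shell} its ratio $\gamma=\m_k/\m_0$ satisfies
\begin{equation}\label{eq:gamma}
 2n_k(\gamma-1)+H_k(\gamma-1,\gamma\vu)=0,\qquad\gamma>0 .
\end{equation}
As $H_k(0,\cdot)\not\equiv0$, there is a non-zero $\vu_0\in O$ with $\gamma\neq1$. By isotropy, \eqref{eq:gamma} holds with this fixed $\gamma$ on a relatively open part of the sphere $|\vu|=|\vu_0|$. Such a part is Zariski dense in the sphere, as stereographic projection shows. So the left side of \eqref{eq:gamma}, as a polynomial in $\vu$, is a constant multiple of $|\vu|^2-|\vu_0|^2$. Its linear and quadratic terms give
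\[
 H_k(T,\vp)=\sigma_kT^2-\kappa_k|\vp|^2,\qquad\kappa_k\neq0 .
\]
By \eqref{eq:expand}, $\Phi$ is non-degenerate and $\Lambda=(n_k-\sigma_k)t_k$.

Suppose that $\Lambda\ne0$, and let $k,h$ be two of the five. The forms $\Phi(z,\cdot)$ belonging to the three independent vectors $z=\he_k,\he_h,(0,1)$ then all lie in the span of $\Lambda$ and $s$. This contradicts non-degeneracy. So $\Lambda=0$, and \eqref{eq:adapted} gives $n_j=-A$ for every adapted $j$. After rescaling $\Phi$ and $R$ we have $n_j=1$, $t_j=G(e_j,\cdot)$ and $G(e_j)=1$ for all $j$. For the five observers, $\sigma_k=1$, so that $G=t_k^2-\kappa_kq_k$.

Put $R_0(x,y)=G(x,y)^2-G(x)G(y)$. Then $R_0(e_j,\cdot)=t_j^2-G$ for all $j$, and $R_0(e_k,\cdot)=\kappa_kR(e_k,\cdot)$ for the five. Both $R_0$ and $R$ are symmetric, and $R(e_k,e_h)>0$ for any two of the five. Hence the $\kappa_k$ have a common value $\kappa$.

It remains to show that $\Delta=R_0-\kappa R$ vanishes. The quadratic form $\Delta(x,\cdot)$ has $x$ in its radical for every $x=e_j$, and hence, by density, for every $x$. Use four of the five vectors $e_k$ as a basis. Since $\Delta$ is symmetric and vanishes when either argument is a basis vector,
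\[
 \Delta(x,y)=\sum c_{ij,mn}\,x_ix_jy_my_n ,
\]
where $\{i,j\}$ and $\{m,n\}$ range over two-element subsets of $\{1,2,3,4\}$. The radical condition says that $\partial\Delta/\partial y_m$ vanishes at $y=x$. For $n\neq m$ and $j\ne n$, the coefficient of $x_n^2x_j$ in that expression is $c_{nj,mn}$. So only terms with $\{i,j\}$ complementary to $\{m,n\}$ survive. The fifth vector $x$ has no zero coordinate and satisfies $\Delta(x,\cdot)=0$, so these terms vanish too.

Thus $G=t_j^2-\kappa q_j$ for every $j$. In other words, $H_j(T,\vp)=T^2-\kappa|\vp|^2$ for every observer, and Theorem~\ref{thm:main}(b) gives both (ii) and the last assertion.
\end{proof}

\section{Concluding remarks}

The question in the title has a negative answer, provided that there are enough observers. The collision axioms then force mass to be absolute or the mass shell to be a quadric, and isotropy of inertia for five observers leaves only the constant $\kappa$. We have not shown that \ax{AxObs} is the weakest existence axiom with these consequences.

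Solving $\Phi((x,s))=0$ for $s$ expresses rest mass in terms of four-momentum. The result is a linear form plus or minus the square root of a quadratic form when $A\neq0$, and a quadratic form divided by a linear form when $A=0$. These are the shapes of the Randers \cite{Ran41} and Kropina metrics of Finsler geometry. Mass shells of Randers type have been proposed as models of Lorentz violation, for example in \cite{CL08}. Here the two shapes are derived from the axioms. A relation between energy and momentum that is neither Newtonian nor of the form \eqref{eq:shell} cannot be accommodated merely by giving up the light axiom, isotropy and the principle of relativity. Some part of \ax{DYN} or \ax{AxObs} would have to go as well.

\appendix

\section{Proof of Lemma~\ref{lem:rigid}}\label{app:rigid}

We work over the algebraic closure $F$ of $Q$, which has characteristic zero. We use three standard facts about irreducible varieties over $F$.
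\begin{itemize}\itemsep=0pt
\item[(F1)] A dominant morphism is smooth on a non-empty Zariski open subset of its source \cite[Lemma~III.10.5]{Har}.
\item[(F2)] On a non-singular variety, a non-zero rational function with zero divisor is regular and nowhere zero \cite[Proposition~II.6.3A]{Har}.
\item[(F3)] A regular, nowhere zero function on $X\times Y$ has the form $f(\xi)f'(\eta)$, with $f,f'$ regular and nowhere zero on $X,Y$ (Rosenlicht \cite{Ros61}).
\end{itemize}
We also need a fact from linear algebra.
\begin{itemize}
\item[(F4)] If vectors $z_k$ span a space, and linear forms $\varphi_k$ satisfy $\varphi_k(z_h)=\varphi_h(z_k)$ for all $k,h$, then there is a symmetric bilinear form $B$ with $B(z_k,\cdot)=\varphi_k$ for all $k$.
\end{itemize}
Indeed, $\sum c_kz_k=0$ implies $\sum c_k\varphi_k(z_h)=\varphi_h(\sum c_kz_k)=0$ for all $h$, so $z_k\mapsto\varphi_k$ extends linearly.

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
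Take $S$ from Lemma~\ref{lem:clique}, and regard each $k\in S$ as the point $(e_k,t_k,q_k)$ of $F^{18}$. The Zariski closure of $S$ has finitely many irreducible components, and $S$ meets each in a Zariski dense subset. Every point $\xi=(e_\xi,t_\xi,q_\xi)$ of the closure satisfies $t_\xi(e_\xi)=1$ and $q_\xi(e_\xi,\cdot)=0$. Since $S$ is dense, the map $\pi(\xi)=[e_\xi]\in\mathbb P^3$ is dominant on some component. By (F1), this component has a non-empty, non-singular open subset $X$ on which $\pi$ is smooth and $q_\xi$ has rank $3$. The set $S\cap X$ is Zariski dense in $X$, and any subset of it that is Zariski dense in $X$ is a dense set of frames.

On $X\times X$ define
\[
 D(\xi,\eta)=t_\xi(e_\eta)-1,\qquad N(\xi,\eta)=q_\xi(e_\eta),
\]
and let $D^*,N^*$ be the same functions with their arguments interchanged. Since $\pi$ is dominant, $N\neq0$. By \eqref{eq:rec} and Zariski density,
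\begin{equation}\label{eq:square}
 D^2N^*=(D^*)^2N\qquad\text{on }X\times X .
\end{equation}
If $D=0$, then $t_k(e_h)=1$ for all $k,h\in S\cap X$. These $e_h$ span $V$, so the $t_k$ coincide and (a) holds. Assume from now on that $D\neq0$.

\smallskip\noindent\emph{Claim.} The function $N$ vanishes to order at most one along each prime divisor of $X\times X$.

\smallskip
Otherwise $N$ and its differential both vanish on some prime divisor $Y$. Let $(\xi,\eta)\in Y$. Then the linear form $q_\xi(e_\eta,\cdot)$ annihilates $e_\eta$, and also the image of the differential of $\eta\mapsto e_\eta$. These together span $F^4$, because $\pi$ is smooth. So $e_\eta$ lies in the radical of $q_\xi$, which means that $\pi(\xi)=\pi(\eta)$. But this condition defines a set of codimension $3$, again because $\pi$ is smooth, and such a set cannot contain $Y$. This proves the claim.

The same is true of $N^*$. By \eqref{eq:square}, the orders of $N$ and $N^*$ along any prime divisor have the same parity, so they are equal. Hence $D$ and $D^*$ have the same divisor. By (F2) and (F3),
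\[
 u:=D^*/D=f(\xi)f'(\eta)
\]
with $f,f'$ nowhere zero. Since $u(\xi,\eta)u(\eta,\xi)=1$, the product $ff'$ is a constant $\delta=\pm1$, and so $u=\delta f(\xi)/f(\eta)$.

For $k,h\in S\cap X$ with $D(k,h)\ne0$, Lemma~\ref{lem:rec} shows that $u(k,h)$ is a positive element of $Q$. By Zariski density there are $k_1,k_2,k_3\in S\cap X$ with $D(k_1,k_2)D(k_2,k_3)D(k_3,k_1)\neq0$. The product of the three corresponding values of $u$ is $\delta^3$, so $\delta=1$.

Let $S'=\{k\in S\cap X:D(k,k_1)\neq0\}$, which is Zariski dense in $X$. For $k\in S'$ put $n_k=f(k)/f(k_1)=u(k,k_1)\in Q$. The identities $D^*=uD$ and $N^*=u^2N$ give
\begin{equation}\label{eq:sym}
 n_k\ell_k(\he_h)=n_h\ell_h(\he_k),\qquad n_k^2q_k(e_h)=n_h^2q_h(e_k)\qquad(k,h\in S').
\end{equation}

The vectors $\he_k$ with $k\in S'$ span $W$. If they did not, then, since the $e_k$ span $V$, some linear form $t$ would satisfy $t(e_k)=1$ throughout $S'$. By \eqref{eq:sym} and (F4), there would be a symmetric form $B$ on $V$ with $B(e_k,\cdot)=n_k(t_k-t)$. Then $B(e_k,e_k)=0$ on a dense set, so $B=0$, and hence $D=0$.

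We can now apply (F4) to the first equation of \eqref{eq:sym} to obtain $\Phi$. By density, the tensors $e_k\otimes e_k$ span the symmetric square of $V$, so (F4) applied to the second equation gives $R$. All members of $S'$ are adapted. Finally, $\Phi$ is non-zero and vanishes at $(e_\xi,1)$ for all $\xi\in X$. If its rank were at most two, it would be a product of two linear forms over $F$. One of these would vanish on all of the irreducible variety $X$, although the $\he_k$ span $W$. So (b) holds.
\end{proof}

\section{Proof of Theorem~\ref{thm:models}}\label{app:models}

We first show that \eqref{eq:rec} is enough to build a model. The masses of fast particles are assigned by the switching rule used in \cite{MS14}.

\begin{lemma}\label{lem:model}
Let $Q$ be a Euclidean field. Let $(e_k,t_k,q_k)$ be a family of vectors, linear forms and quadratic forms on $V=Q^4$, where $t_k(e_k)=1$ and $q_k$ is positive semidefinite with radical $Qe_k$. Suppose that the rays through the $e_k$ are distinct and fill a non-empty open convex cone, and that $t_k(e_h)>0$ and \eqref{eq:rec} hold for all $k,h$. Then the indices $k$ are the observers of a model of \ax{DYN} and \ax{AxObs} in which each non-zero $d\in V$ is the direction of a particle with $\m_k=|t_k(d)|$ and, at finite speed, $|\vp_k|=\sqrt{q_k(d)}$.
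\end{lemma}

\begin{proof}
Write $q_k$ as a sum of squares of three linear forms. Together with $t_k$ they define a linear bijection $M_k\colon V\to Q^4$. Put $\w_{kh}=M_hM_k^{-1}$, $\wl_k(h)=M_k[Qe_h]$ and $\m_k(h)=0$. The particles are the pairs $(d,\sigma)$ with $d\neq0$ and $\sigma\in\{-1,0,1\}$. For $k$, such a particle has world-line $\{cM_kd:c\geq0\}$ and mass $\sigma|t_k(d)|$. The basic axioms, \ax{AxThEx^-} and \ax{AxObs} follow directly from the hypotheses.

If $t_k(d)>0$, the particle is outgoing at the origin with four-momentum $\sigma M_kd$. If $t_k(d)<0$, it is incoming with four-momentum $-\sigma M_kd$. So particles of finite speed form a collision exactly when $\sum\sigma_id_i=0$, and \ax{AxColl_3} holds. The zero vector, and every vector with non-zero time component, is the four-momentum of both an incoming and an outgoing particle. This gives \ax{Ax\forall inecoll^-}. Two particles with equal four-momenta have the same $\sigma$ and, unless $\sigma=0$, the same $d$ up to sign. This gives \ax{AxMass}.

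For \ax{AxSpd^-} we may assume that $k\neq h$ and $\pm d=\alpha e_k+\beta e_h$ with $\alpha,\beta\geq0$. The speeds for $k$ and $h$ are
\[
 \frac{\beta\sqrt{q_k(e_h)}}{\alpha+\beta\,t_k(e_h)}\qquad\text{and}\qquad\frac{\alpha\sqrt{q_h(e_k)}}{\alpha\,t_h(e_k)+\beta}.
\]
The first strictly increases with $\beta/(\alpha+\beta)$ and the second strictly decreases, so they agree for at most one ratio $\alpha:\beta$. At the ratio $\sqrt{q_k(e_h)}:\sqrt{q_h(e_k)}$ the numerators agree, and by \eqref{eq:rec} so do the denominators. The denominators are $|t_k(d)|$ and $|t_h(d)|$, so the masses agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:models}]
(a) Put
\[
 \Phi((x,s))=2s(x_1-s)+H(x_1-s,x_2,x_3,x_4),\qquad R(x,y)=|x|^2|y|^2-(x\cdot y)^2 .
\]
The equation $2(1-T)T+H(T,\vu)=0$ has the form $\alpha T^2+\beta(\vu)T+\gamma(\vu)=0$, where $\beta,\gamma$ are polynomials with $\beta(\vo)=2$ and $\gamma(\vo)=0$. Near $\vu=\vo$ it has the continuous solution $T=-2\gamma/(\beta+\sqrt{\beta^2-4\alpha\gamma})$. Put $e_\vu=(1,\vu)/(1-T)$, so that $\Phi(\he_\vu)=0$, and define $n_\vu$, $t_\vu$ and $q_\vu$ by \eqref{eq:adapted}. At $\vu=\vo$ these are $1$, $x_1$ and $x_2^2+x_3^2+x_4^2$.

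By continuity, $1-T$, $n_\vu$ and $t_\vu(e_{\vu'})$ are positive for all $\vu,\vu'$ in a small open ball about $\vo$. Equation \eqref{eq:rec} follows from the symmetry of $\Phi$ and $R$. Apply Lemma~\ref{lem:model}, with $M_\vo$ the identity. A particle at rest for the observer $\vu$ has four-momentum $\m_0e_\vu$ for the observer $\vo$. So $\Phi(\he_\vu)=0$ gives \eqref{eq:shell}.

(b) Let $Q=\mathbb R$ and $g(x)=x_1^2-x_2^2-x_3^2-x_4^2$. Let $U$ be the set of $u$ with $g(u)=1$ and $|(u_2,u_3,u_4)|<u_1/2$. Choose a basis of $V$ in $U$. Writing $x^i$ for coordinates in this basis, put
\[
 \Delta(x,y)=(x^1y^2-x^2y^1)(x^3y^4-x^4y^3).
\]
For $u\in U$ let $e_u=u$, $t_u=g(u,\cdot)$ and $q_u=t_u^2-g+\varepsilon\Delta(u,\cdot)$. The form $q_u$ has $u$ in its radical. Since $U$ has compact closure, a small $\varepsilon>0$ makes every $q_u$ positive definite on the hyperplane $x_1=0$. Both $t_u(e_{u'})\geq1$ and $q_u(e_{u'})$ are symmetric in $u,u'$, so Lemma~\ref{lem:model} applies.

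For the four basis observers $\Delta(u,\cdot)=0$. They therefore find $\m/\m_0=1/\sqrt{1-v^2}$, so inertia is isotropic for them, and only $\kappa=1$ could satisfy \eqref{eq:kappa}. That would require
\[
 1=|t_u(u')^2-q_u(u')|=|1-\varepsilon\Delta(u,u')|\qquad\text{for all }u,u'\in U.
\]
This is false, because $\Delta$ is not constant on the connected set $U\times U$.

(c) With the same $g$, let $u$ range over all vectors with $g(u)=1$ and $u_1>0$. Put $\chi(x)=4x_1/3$ and
\[
 e_u=\frac{u}{1+\chi(u)},\qquad t_u=g(u,\cdot)+\chi,\qquad q_u=g(u,\cdot)^2-g .
\]
Writing $\gamma=g(u,u')\geq1$, we have
\[
 t_u(e_{u'})-1=\frac{\gamma-1}{1+\chi(u')},\qquad\sqrt{q_u(e_{u'})}=\frac{\sqrt{\gamma^2-1}}{1+\chi(u')} .
\]
So \eqref{eq:rec} holds and Lemma~\ref{lem:model} applies. The first formula shows that motion increases mass, and the relative speed of two observers is $\sqrt{\gamma^2-1}/(\gamma+\chi(u'))<1$.

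Take the particle with $d=(3/4,5/4,0,0)$ and $\sigma=1$, for which $g(d)=-1$ and $\chi(d)=1$. As $u$ varies, $z=g(u,d)$ takes every value, and $\m=|1+z|$, $|\vp|=\sqrt{1+z^2}$. At $z=-5/12$ the speed is $13/7$ and the momentum is $13/12$. At $z=-3/4$ the speed is $5$ and the momentum is $5/4$, which is larger.
\end{proof}

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{AMNS08} Andr\'eka H., Madar\'asz J.X., N\'emeti I., Sz\'ekely G., Axiomatizing relativistic dynamics without conservation postulates, \emph{Studia Logica} \textbf{89} (2008), 163--186, arXiv:0801.4870.

\bibitem{BTV12} Baccetti V., Tate K., Visser M., Inertial frames without the relativity principle, \emph{J.~High Energy Phys.} \textbf{2012} (2012), no.~5, 119, arXiv:1112.1466.

\bibitem{CL08} Chang Z., Li X., Lorentz invariance violation and symmetry in Randers--Finsler spaces, \emph{Phys. Lett.~B} \textbf{663} (2008), 103--106, arXiv:0711.0056.

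\bibitem{Har} Hartshorne R., \emph{Algebraic geometry}, Graduate Texts in Mathematics, Vol.~52, Springer, New York, 1977.

\bibitem{Ign} von Ignatowsky W., Einige allgemeine Bemerkungen zum Relativit\"atsprinzip, \emph{Phys.~Z.} \textbf{11} (1910), 972--976.

\bibitem{MSS14} Madar\'asz J.X., Stannett M., Sz\'ekely G., Why do the relativistic masses and momenta of faster-than-light particles decrease as their speeds increase?, \emph{SIGMA} \textbf{10} (2014), 005, arXiv:1309.3713.

\bibitem{MSS21} Madar\'asz J.X., Stannett M., Sz\'ekely G., Groups of worldview transformations implied by isotropy of space, arXiv:2007.14261.

\bibitem{MSS22} Madar\'asz J.X., Stannett M., Sz\'ekely G., Groups of worldview transformations implied by Einstein's special principle of relativity over arbitrary ordered fields, \emph{Rev. Symb. Log.} \textbf{15} (2022), 334--361, arXiv:2609.09168.

\bibitem{MS14} Madar\'asz J.X., Sz\'ekely G., The existence of superluminal particles is consistent with relativistic dynamics, \emph{J.~Appl. Log.} \textbf{12} (2014), 477--500, arXiv:1303.0399.

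\bibitem{RRS11} R\"atzel D., Rivera S., Schuller F.P., Geometry of physical dispersion relations, \emph{Phys. Rev.~D} \textbf{83} (2011), 044047, arXiv:1010.1369.

\bibitem{Ran41} Randers G., On an asymmetrical metric in the four-space of general relativity, \emph{Phys. Rev.} \textbf{59} (1941), 195--199.

\bibitem{Ros61} Rosenlicht M., Toroidal algebraic groups, \emph{Proc. Amer. Math. Soc.} \textbf{12} (1961), 984--988.

\bibitem{SP05} Sonego S., Pin M., Deriving relativistic momentum and energy, \emph{Eur. J.~Phys.} \textbf{26} (2005), 33--45, arXiv:physics/0402024.

\end{thebibliography}

\end{document}
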